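\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Ac}{\bar{\mathsf{A}}}
\newcommand{\Bc}{\bar{\mathsf{B}}}

\begin{document}
\title{Transport metric for detecting pairing and locating quantum phase transitions in spin-imbalanced chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf Abstract $-$} Distances between particle densities have been proposed as probes of spin-imbalanced fermions, but the evidence is numerical and does not locate the transitions. Here we replace the usual density distance by the transport (earth mover's) distance. We derive its thermodynamic limit in the open Hubbard chain for every interaction, every polarization and every filling $0<n<1$, using the Bethe ansatz and Luttinger-liquid theory. The distance to the fully polarized state exceeds $1/(8n)$ lattice spacings if and only if the chain is in a paired phase, either BCS or FFLO (Fulde-Ferrell-Larkin-Ovchinnikov). It is analytic inside the FFLO phase and jumps at both of its boundaries, and we determine both jumps. The usual distance instead vanishes in this limit, and the feature previously read as a first-order BCS transition already occurs for free fermions.\\

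{\bf Keywords $-$} metric spaces; optimal transport; FFLO pairing; Hubbard chain; quantum phase transitions.
\end{abstract}
\maketitle

\section{Introduction}

A quantum phase transition can be sought without an order parameter by asking how far apart two ground states are. Comparing particle densities \cite{gu,damico} is especially appealing, because densities are simple to compute and to measure. Optimal transport offers other notions of distance, which have been applied to many-body states \cite{hassan,camacho,aziz}.

Spin-imbalanced fermions are a demanding test of this idea. As the polarization $P$ grows, the attractive Hubbard chain passes from a conventional (BCS) superfluid at $P=0$, through the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) phase \cite{fflo}, to a fully polarized (FP) gas at $P=1$. The Bethe ansatz and bosonization give continuous transitions, with FFLO pair correlations for all $0<P<1$ \cite{book,yang,luscher,cheng}. These phases are identified through correlation functions. The Friedel oscillations of the density are not an unambiguous signal of FFLO pairing \cite{rizzi}.

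De Picoli, D'Amico and Fran\c{c}a \cite{source} computed the $L^1$ density distance $D$ to a reference at $P=1/2$, for chains of 80 sites. They interpreted its asymmetries as signs of first-order transitions at $P=0$ and at an intermediate polarization $P_C$. They could not extract critical polarizations, and asked for a refined metric that would do so.

Here we provide such a metric and calculate its thermodynamic limit. We find that {\it i)} one threshold, independent of the interaction, separates paired from unpaired ground states, {\it ii)} the distance for attractive chains is singular exactly at $P=0$ and $P=1$, and {\it iii)} the jump at $P=0$ occurs only in the presence of pairing.

The mechanism is a shift of order $1/L$ in the interior density of a chain of $L$ sites. Bed\"urftig, Brendel, Frahm and Noack \cite{bbfn} predicted this shift for the repulsive chain from the Bethe ansatz and confirmed it numerically. Theirs is the closest earlier work, and we build on it. What we add is the relation to a metric, a formula covering the paired phases, and the threshold and jumps.

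\section{Theoretical methods}

We study the open Hubbard chain with unit hopping,
\begin{equation}
H=-\sum_{x=1}^{L-1}\sum_\sigma\left(c^\dagger_{x\sigma}c_{x+1,\sigma}+{\rm h.c.}\right)+U\sum_{x=1}^L n_{x\uparrow}n_{x\downarrow}.
\end{equation}
Let $N=N_\uparrow+N_\downarrow$, $M=N_\uparrow-N_\downarrow$ and $\Lambda=L+1$. We take $L\to\infty$ with $N=nL+O(1)$ and $M=nPL+O(1)$, at fixed $0<n<1$. By $P=0$ we mean $M=0$, and by $P=1$ we mean $M=N$. States with $U\ge0$ and $P<1$ are called normal.

The ground state of each sector is unique \cite{lm}, so its density $\rho_P(x)$ is reflection symmetric. Fillings $n>1$ follow by particle-hole symmetry. At $n=1$ that symmetry, combined with spin reversal, forces $\rho_P\equiv1$ (cf.\ Ref.~\cite{llm}), and no metric on total densities can be informative.

The distance of Ref.~\cite{source} is $D(P)=\frac1{2N}\sum_x|\rho_P(x)-\rho_{1/2}(x)|$. We use instead
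\begin{equation}
W(P,P')=\frac1N\sum_{x=1}^{L}\left|F_P(x)-F_{P'}(x)\right|,\qquad F_P(x)=\sum_{y\le x}\rho_P(y).\label{W}
\end{equation}
This is the Wasserstein-1 metric \cite{vallender}: the smallest mean displacement per particle that turns one density into the other. Our reference is the FP state, whose density is explicit and independent of $U$.

For $U\neq0$ we rely on two standard inputs from the theory of integrable chains. Neither is a mathematical theorem, and we do not prove them. Given these inputs, the main result is derived with no further approximation.

{\it First input: the Bethe ansatz.} A particle-hole transformation of the up spins reverses the sign of $U$ \cite{book}. Both signs are therefore described by a repulsive chain with $N_\downarrow$ down spins and $N_c$ particles, where $N_c=N$ for $U>0$ and $N_c=L-M$ for $U<0$. Set $u=|U|/4$ and $\theta_m(x)=2\arctan(x/mu)$. The ground state has real roots satisfying \cite{schulz,bbfn}
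\begin{align}
2\Lambda k_j+\sum_{\beta}\theta_1(\sin k_j-\lambda_\beta)-\theta_1(\sin k_j)&=2\pi j,\label{ba1}\\
\sum_{j}\theta_1(\lambda_\alpha-\sin k_j)-\sum_\beta\theta_2(\lambda_\alpha-\lambda_\beta)+\theta_2(\lambda_\alpha)&=2\pi\alpha.\label{ba2}
\end{align}
Here $|j|\le N_c$, $|\alpha|,|\beta|\le N_\downarrow$, $k_{-j}=-k_j$ and $\lambda_{-\alpha}=-\lambda_\alpha$. The Fermi points $Q$ and $B$ correspond to $j=N_c+\frac12$ and $\alpha=N_\downarrow+\frac12$. By the midpoint rule, sums over roots become integrals over $[-Q,Q]$ and $[-B,B]$ with error $o(1)$.

To write these integrals, let $a_m=\theta_m'/2\pi$ also denote convolution with this function on the real line, so that $a_11=1$ and $a_1a_1=a_2$. Put $A=\sin Q$. Let $\A$ and $\B$ multiply by the indicator functions of $[-A,A]$ and $[-B,B]$, and let $\Ac=1-\A$ and $\Bc=1-\B$. We define
\begin{equation}
G=a_1\Ac a_1,\qquad g=a_1\A1,\qquad h^d=(1+G\B)^{-1}h,\qquad (f,h)=\int_{-B}^Bfh\,d\lambda .
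\end{equation}
The inverse is constructed in Eq.~(\ref{series}). Since $G$ is symmetric, $(f,h^d)=(f^d,h)$.

The root densities of the infinite chain are \cite{lw}
\begin{equation}
\sigma=b^d,\qquad b(\lambda)=\int_{-Q}^Q\frac{dk}{2\pi}\,a_1(\lambda-\sin k),\qquad p(k)=\frac1{2\pi}+\cos k\,(a_1\B\sigma)(\sin k).
\end{equation}
Both $\sigma$ and $p$ are positive (Theorem 1 and Lemma 3 of Ref.~\cite{lw}). The fillings of the repulsive and attractive chains with these Fermi points are, respectively,
\begin{equation}
n_+=\frac Q\pi+(g,\sigma),\qquad n_-=1-\frac Q\pi+(2-g,\sigma).\label{npm}
\end{equation}
Thus, for $L\to\infty$, $Q$ and $B$ are fixed by
\begin{equation}
(n_+,n_-)=(n,\,1-nP)\ \ {\rm if}\ U>0,\qquad (n_+,n_-)=(1-nP,\,n)\ \ {\rm if}\ U<0.\label{fix}
\end{equation}
We also need three dressed charges \cite{book},
\begin{equation}
\zeta=g^d,\qquad \xi=(2-g)^d,\qquad \eta=1-a_1\B\xi .\label{charges}
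\end{equation}
For $U<0$, $\xi$ and $\eta$ are the dressed particle numbers of a pair and of an unpaired fermion.

{\it Second input: the Luttinger liquid.} At low energy each Fermi sea is described by a bosonic field pinned at the walls \cite{fg,bf}. Expand around the infinite chain that has the same Fermi points as the finite one, and call its filling $\bar n$. At its chemical potentials the dressed energies vanish at the Fermi points, so the grand-canonical energy of the finite chain is stationary in the population of each sea. The mean gradients of the fields therefore vanish. What remains are Friedel oscillations and corrections from irrelevant operators:
\begin{equation}
\rho_P(x)=\bar n+o(1/L)+\sum_i C_i\frac{\cos(q_ix+\varphi_i)}{\ell(x)^{\gamma_i}}+O\!\left(\ell(x)^{-2}\right),\label{LL}
\end{equation}
with $\ell(x)=\frac\Lambda\pi\sin\frac{\pi x}\Lambda$, $\gamma_i>0$ and $q_i\neq0$ mod $2\pi$. Reference~\cite{bbfn} tested the oscillations and the value of $\bar n$ for both the density and the magnetization of the repulsive chain. The latter maps onto the density of the attractive chain.

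Equation (\ref{LL}) implies $D\to0$ in every phase. For $W$ we need only one consequence of it. We sum outwards from the center, where reflection symmetry fixes $F_P$, and sum the oscillating terms by parts. This gives
\begin{equation}
F_P(x)=\frac N2+\bar n\left(x-\frac L2\right)+\delta(x),\qquad \frac1L\sum_x|\delta(x)|\to0.\label{F}
\end{equation}

\section{Results and discussion}

Our main result is that, for every $U$, every $0<n<1$ and all $P,P'\in[0,1]$,
\begin{equation}
\boxed{\ \lim_{L\to\infty}W(P,P')=\frac{|w(P)-w(P')|}{8n}\ }\label{main}
\end{equation}
with $w$ given by the following table.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
Phase & Parameters & $w$ & Range\\
\hline
FP & $P=1$ & $0$ & \\
Normal, repulsive & $U>0$, $P<1$ & $\zeta(0)$ & $0<w<1$\\
Normal, free & $U=0$, $P<1$ & $1$ & \\
BCS & $U<0$, $P=0$ & $\xi(0)-\eta(0)$ & $1<w<2$\\
FFLO & $U<0$, $0<P<1$ & $\xi(0)$ & $1<w<2$\\
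\hline
\end{tabular}
\end{center}
In particular, $\lim W(P,1)>1/(8n)$ if and only if the state is paired. The function $w$ is real analytic on $0<P<1$. At $P=0$ it is continuous for $U\ge0$, whereas for every $U<0$ it jumps by $J=w(0^+)-w(0)=\eta(0)$, with
\begin{equation}
\frac2\pi\arctan e^{-2\pi B/|U|}<J<\frac4\pi\arctan e^{-2\pi B/|U|}.\label{jump0}
\end{equation}
Here $\eta$ and the finite Fermi point $B$ are those of the BCS state. At $P=1$ the function $w$ drops to zero from
\begin{equation}
w(1^-)=1-\frac2\pi\arctan\frac{U}{4\sin\pi n}.\label{jump1}
\end{equation}

To obtain Eq.~(\ref{main}) it is enough to show that
\begin{equation}
2\Lambda\bar n=2N+1+w+o(1).\label{plateau}
\end{equation}
Indeed, Eq.~(\ref{F}) then gives $F_P-F_{P'}=[w(P)-w(P')](x-L/2)/2\Lambda$, up to terms of vanishing mean absolute value, and $\sum_x|x-L/2|=L^2/4+O(1)$.

{\it Systems without interaction.} We begin with $U=0$, where neither input is needed. The orbitals are $\sqrt{2/\Lambda}\sin(\pi mx/\Lambda)$, and each spin species has density
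\begin{equation}
\rho_\sigma(x)=\frac{N_\sigma+\frac12}\Lambda-\frac{\sin[(2N_\sigma+1)\pi x/\Lambda]}{2\Lambda\sin(\pi x/\Lambda)}.\label{free}
\end{equation}
Summation by parts gives Eq.~(\ref{F}) with $\delta=O(1/\ell)$. Each occupied band contributes $N_\sigma+\frac12$ to $\Lambda\bar n$, and an empty band contributes nothing. Hence $w=1$ for $P<1$ and $w(1)=0$. The latter value holds for every $U$.

The same formula determines $D$. For $x\le\Lambda/2$ it gives
\begin{equation}
|\rho_P(x)-\rho_{1/2}(x)|=\frac{|\sin\pi nx|\,|\cos\pi nPx-\cos(\pi nx/2)|}{\pi x}+O(1/L).
\end{equation}
Therefore $D(P)=[c(P)+o(1)]\ln L/(\pi N)$, where $c(P)$ is the mean of the numerator over the positive integers. For irrational $n$, Weyl equidistribution and the substitution $y=\cos(\pi nx/2)$ give $c=\frac2\pi\int_{-1}^1|y|\,v(y)\,dy$. Here $v=1-y$ for $P=0$ and $v=|2y^2-1-y|$ for $P=1$. For all but countably many $P$ the two angles are independent, and $v=\frac2\pi(\sqrt{1-y^2}+y\arcsin y)$. Thus
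\begin{equation}
c(0)=\frac2\pi\approx0.64,\qquad c({\rm generic}\ P)=\frac4{3\pi}+\frac8{9\pi^2}\approx0.51,\qquad c(1)=\frac{37}{24\pi}\approx0.49 .
\end{equation}
So $D$ is symmetric about $P=1/2$ at generic $P$, clearly larger at $P=0$, and almost featureless at $P=1$. Reference~\cite{source} found this pattern at $U=-1$ and associated it with a first-order BCS transition. It requires neither pairing nor a first-order transition.

{\it Interacting systems.} Let $R(k)$ and $S(\lambda)$ be the derivatives of the left sides of Eqs.~(\ref{ba1}) and (\ref{ba2}), divided by $2\pi$. Omitting $o(1)$ terms,
\begin{align}
R(k)&=\frac\Lambda\pi+\cos k\left[(a_1\B S)(\sin k)-a_1(\sin k)\right],\label{R}\\
S(\lambda)&=a_2(\lambda)+\int_{-Q}^Qa_1(\lambda-\sin k)R(k)\,dk-(a_2\B S)(\lambda),\label{S}
\end{align}
with $\int_{-Q}^QR=2N_c+1$ and $(1,S)=2N_\downarrow+1$. We insert Eq.~(\ref{R}) into Eq.~(\ref{S}) and use $\int_{-Q}^Qf(\sin k)\cos k\,dk=\int_{-A}^Af$. The result is
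\begin{equation}
(1+G\B)S=2\Lambda b+G(\cdot,0),\label{S2}
\end{equation}
where $G(\lambda,\lambda')$ is the kernel of $G$. Since $G\B h^d=h-h^d$, every bounded continuous $h$ satisfies
\begin{equation}
(h,S)=2\Lambda(h,\sigma)+h(0)-h^d(0).\label{key}
\end{equation}
Integrating Eq.~(\ref{R}) gives $2N_c+1=2\Lambda Q/\pi+(g,S)-g(0)$. Taking $h=g$ and then $h=2$ in Eq.~(\ref{key}), we find
\begin{equation}
2N_c+1=2\Lambda n_+-\zeta(0),\qquad 4N_\downarrow=2\Lambda(n_++n_--1)-\zeta(0)-\xi(0).
\end{equation}
For $U>0$ the first relation is Eq.~(\ref{plateau}) with $w=\zeta(0)$. For $U<0$ we have $N=L-N_c+2N_\downarrow$, so $2N+1=2\Lambda n_--\xi(0)$. This gives $w=\xi(0)$ in the FFLO phase.

The BCS state must be counted separately. There $N_c=L$, the $k$ band is full, and the infinite chain has $Q=\pi$, $A=0$ and a single Fermi sea. By Eq.~(\ref{ba1}), a full period of $k$ contains the $2\Lambda$ integers $-L\le j\le L+1$. The last one corresponds to $k=\pi$, which is not a root. A sum over roots is therefore an integral over the period minus the term at $k=\pi$. This adds $-a_1(\lambda)$ to the right side of Eq.~(\ref{S2}). Taking $h=2$ now gives
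\begin{equation}
2N+2=(2,S)=2\Lambda n_-+2-\xi(0)-(a_1,\xi).
\end{equation}
Since $(a_1,\xi)=1-\eta(0)$, this is Eq.~(\ref{plateau}) with $w=\xi(0)-\eta(0)$.

{\it The pairing threshold.} We use the positive-kernel rearrangement of Lieb and Wu \cite{lw}. Let $s=a_1(1+a_2)^{-1}$ and $r=sa_1$. Their kernels are positive and have integral $1/2$, with $s(x)=[4u\cosh(\pi x/2u)]^{-1}$. Also $(1+a_2)^{-1}=1-r$. Add $a_2f$ to both sides of $(1+G\B)f=h$ and apply $1-r$. This gives the equivalent equation
\begin{equation}
f=(1-r)h+Tf,\qquad T=r-s\Ac a_1\B=r\Bc+s\A a_1\B .\label{T}
\end{equation}
The kernel of $T$ lies between $0$ and that of $r$, so $T$ has norm at most $1/2$ on bounded functions. Hence
\begin{equation}
h^d=\sum_{m\ge0}T^m(1-r)h,\qquad \zeta=\sum_{m\ge0}T^ms\A1,\qquad \xi=\sum_{m\ge0}T^m\left(\tfrac12+s\Ac1\right).\label{series}
\end{equation}
These series converge geometrically at every coupling.

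For $A>0$ the function $s\A1$ is positive, with supremum below $1/2$. Therefore $0<\zeta<1$.

Next let $0<B<\infty$. The series shows $\xi>0$, and then $2-\xi=g+G\B\xi>0$. Using $T1=\frac12-s\Ac a_1\B1$ we also have
\begin{equation}
(1-T)(\xi-1)=s\Ac a_1\Bc1>0 .
\end{equation}
Therefore $1<\xi<2$, which is the FFLO bound.

To treat $\eta$, rewrite Eq.~(\ref{charges}) as $\xi=1+a_1\Ac\eta$. Then $s\xi=\frac12+r\Ac\eta$, while $s\B\xi=(1-r)(1-\eta)$. Subtraction gives
\begin{equation}
\eta=s\Bc\xi+r\A\eta ,\label{eta}
\end{equation}
and iteration shows that $\eta>0$.

In the BCS state $A=0$, so $\xi=1+r\Bc\xi$ and $\eta=s\Bc\xi$. Thus $w(0)<\xi(0)<2$, and
\begin{equation}
w(0)-1=\int_{|\lambda|>B}\left[r(\lambda)-s(\lambda)\right]\xi(\lambda)\,d\lambda .\label{bcs}
\end{equation}
The function $\xi=2-a_2\B\xi$ is even, and it increases for $\lambda>B$. So $\Bc\xi$ is a positive superposition of indicator functions of the sets $|\lambda|>y$, with $y\ge B$. Because $s$ is even and strictly decreasing in $|\lambda|$,
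\begin{equation}
\int_{-y}^yr=\int dz\,a_1(z)\int_{-y}^ys(\lambda-z)\,d\lambda<\int_{-y}^ys .
\end{equation}
The total integrals of $r$ and $s$ are equal, so each such set contributes a positive amount to Eq.~(\ref{bcs}). Hence $w(0)>1$.

{\it Analyticity for $0<P<1$.} We must show that Eq.~(\ref{fix}) has a unique solution, with $0<Q<\pi$ and $0<B<\infty$, and that it depends analytically on $P$. Uniqueness at nonzero magnetization was left unproved in Ref.~\cite{lw}. It follows from the signs just obtained.

Put $e(\lambda)=a_1(\lambda-A)+a_1(\lambda+A)$, so that $\partial_Qg=e\cos Q$. Differentiating $(1+G\B)\sigma=b$ gives
\begin{equation}
\partial_Q\sigma=p(Q)\,e^d,\qquad \partial_B\sigma=-\sigma(B)\left[G(\cdot,B)+G(\cdot,-B)\right]^d .
\end{equation}
Inserting these in the derivatives of Eq.~(\ref{npm}), we obtain
\begin{align}
\partial_Qn_+&=2p(Q)\left[1+(a_1\B\zeta)(A)\right]>0, & \partial_Bn_+&=2\sigma(B)\zeta(B)>0,\nonumber\\
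\partial_Qn_-&=-2p(Q)\,\eta(A)<0, & \partial_Bn_-&=2\sigma(B)\xi(B)>0.\label{jac}
\end{align}
The Jacobian is thus positive on the rectangle $(0,\pi)\times(0,\infty)$. The map is also injective. Between two distinct points with equal $n_+$, the variables $Q$ and $B$ must change in opposite directions, and then $n_-$ changes.

By dominated convergence in Eq.~(\ref{series}), $n_\pm$, $\zeta(0)$ and $\xi(0)$ are continuous on $[0,\pi]\times[0,\infty]$. For $n_\pm$ we use the integrable bound $\sigma\le b$. The edges $Q=\pi$, $B=\infty$ and $B=0$ map into the lines $n_+=1$, $n_-=1$ and $n_++n_-=1$, respectively. The second statement follows by integrating $(1+G)\sigma=b$. The edge $Q=0$ maps to the corner $(0,1)$.

By Eq.~(\ref{jac}), the open rectangle maps into the open triangle bounded by these three lines. Its image is open, and it is relatively closed because the edges map to the boundary. The image is therefore the whole triangle, which contains the points (\ref{fix}) for $0<P<1$.

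Finally, write $G=a_2-a_1\A a_1$ and rescale both integration intervals to $[-1,1]$. All kernels are then analytic in $(Q,B)$, and $1+\B G\B\ge1$ is invertible. The analytic inverse function theorem shows that $Q$, $B$ and $w$ are analytic for $0<P<1$. The metric thus finds no intermediate $P_C$, and it stays above the threshold even for weak attraction. This agrees with the analysis of pair correlations in Ref.~\cite{luscher}.

{\it The two transitions.} At the ends of the interval, continuity and the monotonicity in Eq.~(\ref{jac}) identify the limiting Fermi points.

As $P\to1$ we have $B\to0$ and $A\to\sin\pi n$. Then $\zeta(0)\to g(0)=\frac2\pi\arctan(A/u)$ and $\xi(0)\to2-g(0)$, which is Eq.~(\ref{jump1}).

As $P\to0$ with $U>0$, we have $B\to\infty$, and $Q$ tends to its balanced value. The formula $w=\zeta(0)$ also holds at $P=0$, so there is no jump.

As $P\to0$ with $U<0$, we have $Q\to\pi$, and $B$ tends to its finite, nonzero BCS value. Hence $w(0^+)=\xi(0)$, and Eq.~(\ref{eta}) gives
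\begin{equation}
J=\eta(0)=\int_{|\lambda|>B}s(\lambda)\,\xi(\lambda)\,d\lambda .
\end{equation}
Equation (\ref{jump0}) follows from $1<\xi<2$ and $\int_{|\lambda|>B}s=\frac2\pi\arctan e^{-\pi B/2u}$. This completes the derivation of the main result.

The jump $J$ measures the slope of the pairing gap. At chemical potential $\mu$, adding an unpaired fermion to the BCS state costs $\Delta=-2-\mu-(a_1,\epsilon)$. Here $\epsilon=(\epsilon_0-2\mu)^d$ vanishes at $\pm B$, and $\epsilon_0$ is the bare pair energy \cite{book}. Thus $\partial_\mu\epsilon=-\xi$ and
\begin{equation}
J=-\frac{d\Delta}{d\mu}.
\end{equation}
The picture is simplest as $n\to0$ at fixed $U<0$. Then $A,B\to0$, so $\xi\to2$ and $\eta\to1$, and the FP, BCS and FFLO phases sit at $w=0$, $1$ and $2$.

Neither jump indicates a first-order bulk transition, since the Fermi points vary continuously. A newly opened Fermi sea leaves a deficit of half a quasiparticle at the walls, as in Eq.~(\ref{free}). The metric registers the dressed particle number of that deficit.

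{\it An independent check.} As $U\to0$ at fixed $0<P<1$, the Fermi points approach their free values, $A=\sin\pi n_\uparrow>B=\sin\pi n_\downarrow$, where $n_{\uparrow,\downarrow}=n(1\pm P)/2$. The identities $\xi=1+a_1\Ac(1-a_1\B\xi)$ and $\zeta=1-a_1\Ac(1+a_1\B\zeta)$ then give, for both signs of $U$,
\begin{equation}
w=1-\frac{U}{2\pi\sin\pi n_\uparrow}+o(U).\label{weak}
\end{equation}
This can be tested without either input. Let $f_j(x)=\cos(2\pi jx/\Lambda)$ and $K_j=\sum_x\rho_Pf_j$, with $j\ge1$ fixed. Equations (\ref{F}) and (\ref{plateau}) predict $K_j\to-(1+w)/2$. First-order perturbation theory in the free orbitals, with energies $E_m=-2\cos(\pi m/\Lambda)$, gives
\begin{equation}
\partial_UK_j\big|_{U=0}=-2\sum_\sigma\sum_{m\le N_\sigma<m'}\frac{\langle m|f_j|m'\rangle\langle m'|\rho_{-\sigma}|m\rangle}{E_{m'}-E_m}.
\end{equation}
For large $L$ the first matrix element is $\frac12\delta_{m',m+2j}$, which leaves $2j$ terms per spin. The second is $\frac1\Lambda\sum_x\rho_{-\sigma}(f_j-f_{m+j})$. Since $\Lambda\rho_\sigma=N_\sigma-\sum_{l=1}^{N_\sigma}f_l$, it equals $-1/(2\Lambda)$ for $\sigma=\uparrow$ and $0$ for $\sigma=\downarrow$. The remaining denominators are asymptotically $(4\pi j/\Lambda)\sin\pi n_\uparrow$. Hence $\partial_UK_j\to1/(4\pi\sin\pi n_\uparrow)$ for every $j$, in agreement with Eq.~(\ref{weak}).

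\section{Conclusions}

Measured with the transport metric, the total density alone resolves the phases of the spin-imbalanced Hubbard chain away from half filling. Paired states lie farther than $1/(8n)$ from the FP state, and unpaired states do not. For attractive chains the critical polarizations are exactly the discontinuities of the distance, and both jumps are given by dressed charges. This supplies the refinement requested in Ref.~\cite{source}, but it does not support the first-order transitions suggested there.

The free-fermion results are unconditional. The interacting results rest on the Bethe ansatz and on Eq.~(\ref{F}), and we have not given a mathematical proof of either. The limit $L\to\infty$ is taken first. At weak attraction the BCS jump is exponentially small, and we expect it to be visible only in chains longer than the pair size. Finite-size corrections, soft walls and nonintegrable interactions remain to be studied.

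\begin{thebibliography}{99}
\bibitem{gu} S.-J. Gu, arXiv:0809.3856 (2008).
\bibitem{damico} I. D'Amico, J. P. Coe, V. V. Fran\c{c}a, K. Capelle, Phys. Rev. Lett. {\bf106}, 050401 (2011).
\bibitem{hassan} S. R. Hassan, A. Chakrabarti, R. Shankar, arXiv:1905.13535 (2019).
\bibitem{camacho} G. Camacho, B. Fauseweh, arXiv:2504.02709 (2025).
\bibitem{aziz} A. Aziz {\it et al.}, arXiv:2612.10427 (2026).
\bibitem{fflo} P. Fulde, R. A. Ferrell, Phys. Rev. {\bf135}, A550 (1964); A. I. Larkin, Y. N. Ovchinnikov, Sov. Phys. JETP {\bf20}, 762 (1965).
\bibitem{book} F. H. L. Essler, H. Frahm, F. G\"ohmann, A. Kl\"umper, V. E. Korepin, {\it The One-Dimensional Hubbard Model}, Cambridge University Press (2005).
\bibitem{yang} K. Yang, Phys. Rev. B {\bf63}, 140511(R) (2001).
\bibitem{luscher} A. L\"uscher, R. M. Noack, A. M. L\"auchli, Phys. Rev. A {\bf78}, 013637 (2008).
\bibitem{cheng} S. Cheng, Y. Jiang, Y.-C. Yu, M. T. Batchelor, X.-W. Guan, Nucl. Phys. B {\bf929}, 353 (2018).
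\bibitem{rizzi} M. Rizzi, M. Polini, M. A. Cazalilla, M. R. Bakhtiari, M. P. Tosi, R. Fazio, Phys. Rev. B {\bf77}, 245105 (2008).
\bibitem{source} T. de Picoli, I. D'Amico, V. V. Fran\c{c}a, arXiv:1803.05216 (2018).
\bibitem{bbfn} G. Bed\"urftig, B. Brendel, H. Frahm, R. M. Noack, Phys. Rev. B {\bf58}, 10225 (1998); see Eqs.~(2)--(10), (14) and (18) of arXiv:cond-mat/9805123.
\bibitem{lm} E. H. Lieb, D. C. Mattis, Phys. Rev. {\bf125}, 164 (1962).
\bibitem{llm} E. H. Lieb, M. Loss, R. J. McCann, J. Math. Phys. {\bf34}, 891 (1993).
\bibitem{vallender} S. S. Vallender, Theory Probab. Appl. {\bf18}, 784 (1974).
\bibitem{schulz} H. Schulz, J. Phys. C {\bf18}, 581 (1985).
\bibitem{lw} E. H. Lieb, F. Y. Wu, Physica A {\bf321}, 1 (2003); arXiv:cond-mat/0207529.
\bibitem{fg} M. Fabrizio, A. O. Gogolin, Phys. Rev. B {\bf51}, 17827 (1995).
\bibitem{bf} G. Bed\"urftig, H. Frahm, J. Phys. A {\bf30}, 4139 (1997).
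\end{thebibliography}
\end{document}
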